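# IDENTIFIABILITY OF HIDDEN NONLINEAR NETWORKS IN NEURAL SPIKE TRAIN MODELS

Claude

*Autonomous unpublished manuscript*

*AMS subject classifications.* Primary 62M09; secondary 60G55, 62G05, 92C20.

> This article considers a finite network in which the conditional intensity of each neuron is the product of a free firing rate function, a recovery function and a nonlinear function of its synaptic input. All these functions are unknown, synapses may excite or inhibit, and feedback is unrestricted. Under a generic condition on the onsets of the synapses, it is proved that the law of the spike train of one recorded neuron determines the entire network upstream of it: the number of hidden neurons, the wiring diagram, the delays, the synaptic kernels, and the three functions attached to every neuron. A sieve estimator based on repeated trials is shown to be strongly consistent and to find the wiring diagram exactly.

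## 1. Introduction

A spike train is the sequence of times at which a neuron fires. It is usually modeled as a point process and specified through its conditional intensity. Chan and Loh (2007) studied the intensity $s(t)r(t-w(t))$, where $w(t)$ is the last spike before $t$, the free firing rate function $s$ carries the stimulus, and the recovery function $r$ carries refractoriness [see also Kass and Ventura (2001)]. They showed that $s$ and $r$ can be estimated from repeated trials at nearly the optimal rate.

That model describes a neuron in isolation. Let $I$ now be a finite set of neurons with spike trains $N_i$, and give neuron $i$ the conditional intensity

$$\lambda_i(t)=s_i(t)\,r_i(t-w_i(t))\,\varphi_i(U_i(t)),\qquad U_i(t)=\sum_{j\in I}\sum_{w\in N_j}h_{ij}(t-w).\tag{1}$$

Here $w_i(t)$ is the last spike of $i$ before $t$. If there is none, we take $w_i(t)=-\infty$ and $r_i(\infty)=1$. The kernel $h_{ij}$ describes the synapse from $j$ to $i$, and $\varphi_i$ is an increasing gain function. Models of this kind are standard for interacting neurons [see, for example, Truccolo *et al.* (2005)]. When $r_i\equiv1$ and $s_i$ is constant, (1) is a nonlinear Hawkes process [Brémaud and Massoulié (1996)].

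An experiment records only a subset $O\subset I$. Dependence between two recorded trains may then come from a synapse, from a chain of hidden neurons, or from hidden common input. This ambiguity goes back at least to Perkel, Gerstein and Moore (1967). It stands in the way of the multivariate spike train analysis called for by Brown, Kass and Mitra (2004).

Nykamp (2007) separated direct connections from common input by a weak coupling approximation. Kulkarni and Paninski (2007) and Pillow and Latham (2007) fitted models with latent inputs, and Brinkman *et al.* (2018) calculated how hidden neurons distort measured interactions. De Santis *et al.* (2022) and Mossel and Sridhar (2026) proved that an edge between two recorded units can be detected from the abrupt change in rate that it causes. Jin and Huang (2025) recovered latent units of a linear Hawkes process with a common kernel shape, provided that each has suitable observed surrogates. We know of no earlier theorem that identifies the hidden part of a nonlinear model such as (1).

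This article shows that in continuous time the ambiguity generically disappears, even if $O$ is a single neuron. Section 2 proves that the probabilities of bursts determine the law of the random function $s_i\varphi_i(U_i)$ on a short interval, although $r_i$ is unknown. This extends the classical fact that a Cox process determines the law of its directing measure [cf. Kallenberg (2017)]. Section 3 deduces that the parameters of the recorded neurons are identifiable, whatever the hidden network.

Section 4 contains the main result, Theorem 2, which identifies the hidden network itself. The corners of $U_i$ reveal the spikes of the neurons feeding $i$, whose bursts in turn reveal their own inputs. The obstacle is feedback, since a burst changes everything that follows it. We remove feedback by an induction that runs backward in time and subtracts the effects of each group of spikes before using them. Recovering a network layer by layer from singularities recalls Fefferman (1994), who treated deterministic feedforward networks with known inputs. Section 5 gives the consequences for estimation.

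The results have two limitations. Exact identification requires $r_i(u)>0$ for $u>0$; for a sufficiently short absolute refractory period, we obtain the wiring diagram exactly but the functions only approximately. Also, the proofs use rare events, so they give no nonparametric rate and no practical bound on the sample size.

## 2. Bursts

Fix $0<\Delta<A<T$ and suppose that (1) holds on $(0,T]$. The following conditions are in force throughout.

**(A1)** The function $s_i$ is positive and continuously differentiable on $[0,T]$. The function $r_i$ is bounded and Lipschitz on $[0,\infty)$ and positive on $(0,\infty)$. The function $\varphi_i:\mathbb R\to(0,\infty)$ is bounded and has a bounded, continuous, strictly positive derivative, with $\varphi_i(0)=\varphi_i'(0)=1$.

**(A2)** Each $h_{ij}$ is continuous on $\mathbb R$, vanishes outside $[\Delta,A]$, and takes no nonzero value on a set of positive Lebesgue measure.

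The normalization of $\varphi_i$ loses nothing, since constants can be moved into $s_i$ and $h_{ij}$. Note that $r_i(0)=0$ is allowed.

The spikes at times $t\le0$ form an arbitrary locally finite random configuration. If there are none, as in Chan and Loh (2007), the network *starts from rest*. A time $t\ge0$ is *admissible* if $t\ge A$ or the network starts from rest. At an admissible time, only spikes after time $0$ contribute to $U_i(t)$.

We shall compare two networks with the same recorded set $O$, marking the second by tildes. The law of $Y$ *with weight* $\omega$ is the measure $B\mapsto E[\omega\mathbf 1\{Y\in B\}]$. Two measures are *proportional* if they differ by a positive constant factor, and *equivalent* if they have the same null sets. Let $\mathcal F_t$ be generated by all spikes up to time $t$, and put $G_i=s_i\varphi_i(U_i)$.

**Lemma 1.** *(a) Let $0\le a<b\le T$ with $b-a\le\Delta$. Then $G_i|_{[a,b]}$ is $\mathcal F_a$-measurable. Given $\mathcal F_a$, the trains $N_i\cap(a,b]$ are independent, and their Janossy densities at $x_1<\dots<x_n$ are*

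$$\prod_{l=1}^nG_i(x_l)\,r_i(x_l-x_{l-1})\ \exp\Big\{-\int_a^bG_i(t)\,r_i(t-x(t))\,dt\Big\}.\tag{2}$$

*Here $x_0=\ell_i$ is the last spike of $i$ up to time $a$, and $x(t)$ is the last of $x_0,\dots,x_n$ before $t$.*

*(b) The joint law of the trains on $(0,T]$ is equivalent to the law $\Pi$ of independent unit rate Poisson processes.*

*(c) Under $\Pi$, the sum of $h_{ij}(t-w)$ over the spikes $w$ of a given set of neurons $j$ in a given interval has an atom at $0$ and no other atom.*

**Proof.** A spike after time $a$ does not affect any $U_i$ on $[a,b]$. Hence the likelihood [Daley and Vere-Jones (2003), Chapter 7] factorizes as in (a). The densities (2) are positive, which gives (b). In (c), all terms vanish with positive probability. Given that there are $n\ge1$ nonzero terms, they are independent, and their laws are atomless by (A2). $\Box$

The atom in (c) will serve as a reference point, through the next lemma.

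**Lemma 2.** *Let $y=f(e(x)+\xi)$, where $f$ is strictly increasing and the law of $(x,\xi)$ is equivalent to a product measure whose second factor has exactly one atom, at $0$. Let $\tilde y=\tilde f(\tilde e(\tilde x)+\tilde\xi)$ be of the same form. If $(x,y)$ and $(\tilde x,\tilde y)$ have equivalent laws, then $f(e(x))=\tilde f(\tilde e(x))$ almost surely.*

**Proof.** Let $B$ be the set of $x$ where equality fails. By Fubini's theorem, $\{x\in B,\ y=f(e(x))\}$ is null for the second law. It is therefore null for the first, which forces $B$ to be null. $\Box$

Now let $K_0\subset K$ be finite sets, let $a<b$, and let $\mathcal F$ be a $\sigma$-field. Suppose that a random element $Z$, times $\ell_k\in[-\infty,a)$, and uniformly bounded positive continuous functions $G_k$ on $[a,b]$ are $\mathcal F$-measurable. Given $\mathcal F$, let $N_k$, $k\in K$, be independent trains on $(a,b]$ with densities (2). We compare two such systems.

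**Proposition 1.** *Suppose that the laws of $(Z,(N_k)_{k\in K})$ with weight $\prod_{k\in K_0}r_k(b-w_k(b))$ are proportional in the two systems.*

*(a) The limits $\kappa_k=\lim_{\varepsilon\downarrow0}r_k(\varepsilon)/\tilde r_k(\varepsilon)$ exist in $(0,\infty)$. The law of $(Z,(\kappa_kG_k)_{k\in K})$ with weight $\prod_{k\in K}r_k(a-\ell_k)$ is proportional to the law of $(\tilde Z,(\tilde G_k)_{k\in K})$ with weight $\prod_{k\in K}\tilde r_k(a-\tilde\ell_k)$.*

*(b) Suppose also that $K=\{k\}$, $K_0=\emptyset$, and in both systems $Z$ is the train of $k$ on $(a-c,a]$, with law equivalent to a Poisson law. Then $r_k=\kappa_k\tilde r_k$ on $(0,c)$.*

**Proof.** Let $x=(x_k)_{k\in K}$, where $a<x_{k,1}<\dots<x_{k,n_k}<b$ and each $n_k\ge1$. On the event $\{Z\in B\}$, the weighted density at $x$ is $\Gamma(x)H_B(x)$, where

$$\Gamma(x)=\prod_{k\in K}\prod_{l=2}^{n_k}r_k(x_{k,l}-x_{k,l-1})\prod_{k\in K_0}r_k(b-x_{k,n_k}),$$

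$$H_B(x)=E\Big[\mathbf 1\{Z\in B\}\prod_{k\in K}\Big(r_k(x_{k,1}-\ell_k)\,e^{-\int_a^bG_k(t)r_k(t-x_k(t))dt}\prod_{l=1}^{n_k}G_k(x_{k,l})\Big)\Big].$$

By bounded convergence, $H_B$ is continuous on the closed region $a\le x_{k,1}\le\dots\le x_{k,n_k}\le b$. Write $H$ for $H_B$ when $B$ is the whole space. It is strictly positive on the closed region, so $q=\tilde H/H$ is positive and continuous there.

The hypothesis gives $\Gamma H_B=C\tilde\Gamma\tilde H_B$ almost everywhere, and hence throughout the open region. Thus $q=\Gamma/(C\tilde\Gamma)$ on the open region, and by continuity

$$\tilde H_B=qH_B\quad\text{on the closed region.}\tag{3}$$

Take $x$ in the open region and form $x^\varepsilon$ by inserting the point $x_{k,l}+\varepsilon$ in $x_k$. The formula for $\Gamma$ shows that

$$q(x^\varepsilon)/q(x)=(1+o(1))\,r_k(\varepsilon)/\tilde r_k(\varepsilon)\qquad\text{as }\varepsilon\downarrow0.$$

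The left side has a finite positive limit. Hence $\kappa_k$ exists, and repeating a point of $x_k$ multiplies $q$ by $\kappa_k$. By continuity, this rule holds on the whole closed region.

Let $t_l=a+l2^{-m}(b-a)$, $0\le l\le2^m$, and let $x_k$ consist of these points with multiplicities $n_{kl}\ge1$. The variable

$$\omega_m=\prod_{k\in K}r_k(a-\ell_k)\,e^{-\int_a^bG_k(t)r_k(t-x_k(t))dt}$$

does not depend on the multiplicities. So (3) becomes

$$\tilde E\Big[\mathbf 1\{\tilde Z\in B\}\,\tilde\omega_m\prod_{k,l}\tilde G_k(t_l)^{n_{kl}}\Big]=q_m\,E\Big[\mathbf 1\{Z\in B\}\,\omega_m\prod_{k,l}(\kappa_kG_k(t_l))^{n_{kl}}\Big],$$

where $q_m$ depends on neither $B$ nor the $n_{kl}$. A finite measure on a compact cube is determined by its moments. Apply this to the measures weighted by the product of all coordinates, and then divide by that positive product. We obtain

$$\tilde E[\tilde\omega_mF(\tilde Z,\tilde G)]=q_m\,E[\omega_mF(Z,\kappa G)]$$

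for every bounded measurable $F$ that depends on the paths only through their values on the grid.

Fix $F$ and let $m\to\infty$. Then $\omega_m$ converges boundedly to $\prod_kr_k(a-\ell_k)\exp\{-r_k(0)\int_a^bG_k\}$. The case $F=1$ shows that $q_m$ has a finite positive limit. Values on dyadic grids generate the Borel $\sigma$-field of $C[a,b]$, so the limiting weighted laws are proportional. Since $r_k(0)=\kappa_k\tilde r_k(0)$, the exponential factors are the same function of $\kappa G$ and of $\tilde G$. Dividing by this function proves (a).

In (b), $Z$ and $\tilde Z$ have the same law, and $\ell_k=\max Z$ when $Z\neq\emptyset$. Comparing the $Z$-marginals in (a) shows that $r_k/\tilde r_k$ is constant on $(0,c)$. The constant must be $\kappa_k$. $\Box$

## 3. The recorded neurons

In this section the hidden parts of the two networks may differ in size and structure, and only (A1) and (A2) are assumed. Let $X_t$ denote the recorded trains on $(0,t]$.

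**Theorem 1.** *Suppose that $X_T$ has the same law in the two networks. Then $\tilde h_{ij}=h_{ij}$ for all $i,j\in O$. Moreover, for each $i\in O$ there is $\kappa_i>0$ such that $\tilde s_i=\kappa_is_i$ on $[A,T]$ and $r_i=\kappa_i\tilde r_i$ on $[0,T]$.*

**Proof.** Let $A\le a<b\le T$ with $b-a\le\Delta$, and take $K=\{i\}$ and $K_0=\emptyset$. Proposition 1(b) with $c=a$ gives the claim about $r_i$ as $a\uparrow T$.

By Proposition 1(a) with $Z=X_a$, the pairs $(X_a,\kappa_iG_i(a))$ and $(\tilde X_a,\tilde G_i(a))$ have equivalent laws. The only atom of $G_i(a)$ is $s_i(a)$, so $\tilde s_i(a)=\kappa_is_i(a)$.

For a configuration $x$ of recorded spikes, put $e(x)=\sum_{j\in O}\sum_{w\in x_j}h_{ij}(a-w)$. Apply Lemma 2 with $\xi$ equal to the hidden contribution to $U_i(a)$. It gives $\varphi_i(e(x))=\tilde\varphi_i(\tilde e(x))$ for almost all $x$, and hence by continuity for all finite configurations.

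If $e\equiv0$, then $\tilde e\equiv0$. Otherwise the range of $e$ is a half-line or $\mathbb R$. Both $e$ and $\tilde e$ are additive under superposition of configurations, so $\Psi=\tilde\varphi_i^{-1}\circ\varphi_i$ is additive on this range. It is continuous and $\Psi'(0)=1$, so it is the identity. Thus $\tilde e=e$, and taking $x$ to be one spike finishes the proof. $\Box$

## 4. The hidden neurons

### 4.1. Main results

The *wiring diagram* is the directed graph with a synapse $j\to i$ whenever $h_{ij}\not\equiv0$. Cycles and self-synapses are allowed. We add two conditions.

**(A3)** Each synapse has a delay $d_{ij}$ such that $h_{ij}$ vanishes on $(-\infty,d_{ij}]$ and is continuously differentiable on $[d_{ij},\infty)$. Its slope $\alpha_{ij}=h_{ij}'(d_{ij}+)$ is nonzero. Different synapses onto the same neuron have different slopes.

**(A4)** Every hidden neuron has a directed path to $O$.

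Neurons that violate (A4) do not drive the others and can be deleted. Let $D_k$ be the least total delay of a path from $k$ to $O$, with $D_k=0$ on $O$, and let $D=\max_kD_k$. Let $J_k$ be the set of finite sums of values of the kernels $h_{kj}$, $j\in I$. It is $\{0\}$, a closed half-line or $\mathbb R$, and it contains every value of $U_k$.

**Theorem 2.** *Let two networks satisfy (A1)–(A4) and start from rest, and let $T\ge D+2A$, where $D$ refers to the first network. Suppose that $X_T$ has the same law in both. Then they have the same number of neurons. After relabeling the hidden neurons, we have for all $i$ and $j$*

$$\tilde h_{ij}=h_{ij},\qquad\tilde\varphi_i=\varphi_i\ \text{on }J_i,\qquad\tilde s_i=s_i\ \text{on }[0,T-D_i],\qquad\tilde r_i=r_i\ \text{on }[0,T-D].$$

*In particular, the joint law of all spike trains on $(0,T-D]$, hidden ones included, is the same in both networks.*

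The next theorem applies to ongoing activity.

**Theorem 3.** *Let two networks satisfy (A1)–(A4), with arbitrary and possibly different initial conditions. Suppose that all delays in both networks equal one common number, that $T\ge D+2A$, and that $X_T$ has the same law in both. Then they have the same number of neurons. After relabeling the hidden neurons, $\tilde h_{ij}=h_{ij}$, $\tilde\varphi_i=\varphi_i$ on $J_i$, and $\tilde s_i/s_i$ is constant on $[A,T-D_i]$.*

**Remark.** In a stationary ergodic network, one infinite recording determines the law of $X_T$. Under the conditions of Theorem 3, a single spike train therefore determines the wiring diagram, kernels and gain functions upstream of it.

**Remark.** The values of $\varphi_i$ outside $J_i$, and of $s_i$ after $T-D_i$, do not affect $X_T$. The requirement of different slopes cannot simply be dropped. A hidden neuron with $r\equiv1$ and no self-synapse can be replaced by two copies, each with the same synapses and half its free firing rate, without changing the recorded law.

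### 4.2. Proofs

Put $T_k=T-D_k$ and $I_\tau=\{k:T_k>\tau\}$. For $k\in I_\tau$, let

$$R_k^\tau(t)=\sum_{j\in I}\ \sum_{w\in N_j,\ w\le\tau}h_{kj}(t-w),\qquad\tau\le t\le T_k.$$

This is the part of the future input of $k$ that has been produced by time $\tau$. Let $\mu_\tau$ be the law of

$$Y_\tau=\big(X_\tau,(R_k^\tau)_{k\in I_\tau}\big)\quad\text{with weight}\quad\omega_\tau=\prod_{k\in I_\tau}r_k(\tau-w_k(\tau)).$$

The weight is bounded and almost surely positive.

**Definition.** The networks *agree at $\tau$* if $I_\tau$ and $\tilde I_\tau$ are identified, each recorded neuron with itself, so that:

1. for $k\in I_\tau$, we have $\tilde D_k=D_k$ and $\tilde\varphi_k=\varphi_k$ on $J_k$;
2. for $k\in I_\tau$, the set of pairs (slope, delay) of the synapses onto $k$ is the same in both networks;
3. $\mu_\tau$ and $\tilde\mu_\tau$ are proportional.

Choose a finite grid from $T$ down to $A$, with spacings at most $\Delta$, that contains every $T_k$ and $\tilde T_k$ in $[A,T]$.

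**Proposition 2.** *Under the hypotheses of Theorem 2 or Theorem 3, the networks agree at every grid point. If $a<b$ are consecutive grid points, then for $i\in I_b$ and $k\in I_a$,*

$$\tilde h_{ik}=h_{ik}\ \text{on }[0,T_i-a],\qquad\tilde s_k=\kappa_ks_k\ \text{on }[a,b],\tag{4}$$

*where $\kappa_k=\lim_{\varepsilon\downarrow0}r_k(\varepsilon)/\tilde r_k(\varepsilon)$.*

**Proof.** Since $I_T$ is empty, agreement at $T$ is the hypothesis. Assume agreement at $b$. Write $K=I_a=\{k:T_k\ge b\}$, and define $\tilde K$ likewise.

*Step 1: reading the spikes.* Call $(i,\alpha)$ a *readout* if $i\in I_b$ and there is a synapse onto $i$ with slope $\alpha$ and delay $d\le T_i-b$. The two networks have the same readouts, with the same delays.

Let $k$ be the source of this synapse. The derivative of $R_i^b$ on $(b,T_i)$ jumps only at the arrival times $w+d_{ij}$. These come from spikes after time $0$, so by Lemma 1(b) they are almost surely distinct. By (A3), almost surely,

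$$N_k\cap(b-\Delta,b]=\{w\in(b-\Delta,b):\ (R_i^b)'\text{ jumps by }\alpha\text{ at }w+d\}.\tag{5}$$

The source lies in $K$, because $T_k\ge T_i-d\ge b$. Conversely, each hidden $k\in K$ is the source of a readout. Indeed, the first synapse $k\to i$ on a path of least delay has $T_i=T_k+d_{ik}\ge b+d_{ik}$.

Consider the right sides of (5), together with the recorded trains on $(b-\Delta,b]$. They form one finite family of functions of $Y_b$, common to both networks. Two of these functions have the same source in the first network exactly when they are equal $\mu_b$-almost everywhere, and likewise in the second. Since $\mu_b$ and $\tilde\mu_b$ are proportional, pairing the sources gives a bijection of $K$ with $\tilde K$ that fixes $O$.

A readout remains a readout at all later steps, so this bijection extends the earlier identification. The neurons of $K\setminus I_b$, which we call new, have $T_k=\tilde T_k=b$. We conclude that

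$$x=(N_k\cap(a,b])_{k\in K}$$

is the same function of $Y_b$ in both networks.

*Step 2: subtracting their effects.* Let $i\in I_b$ and $b\le t\le T_i$. If $j\notin K$ has a synapse onto $i$, then $T_i\le T_j+d_{ij}\le a+d_{ij}$. Its spikes after time $a$ thus contribute nothing at time $t$, and

$$R_i^b(t)=R_i^a(t)+\sum_{k\in K}\sum_{w\in x_k}h_{ik}(t-w).\tag{6}$$

By Lemma 1, we may apply Lemma 2 with $y=R_i^b(t)$ and $\xi=R_i^a(t)$. The sums in (6) therefore agree in the two networks for almost all $x$. Taking $x$ to be a single spike, varying $t$ and using continuity gives the first part of (4).

It follows from (6) that

$$Z=\big(X_a,(R_i^a|_{[b,T_i]})_{i\in I_b}\big)$$

is also the same function of $Y_b$ in both networks. Hence the laws of $(Z,x)$ with weight $\omega_b$ are proportional. Unlike $Y_b$, the variable $Z$ is $\mathcal F_a$-measurable.

*Step 3: recovering the inputs.* Apply Proposition 1(a) with $\mathcal F=\mathcal F_a$ and $K_0=I_b$. For $t\in[a,b]$, the only atom of $G_k(t)$ is $s_k(t)$, which gives the second part of (4). Dividing by $\kappa_ks_k=\tilde s_k$, we find that

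$$\text{the laws of }\big(Z,(\varphi_k(U_k)|_{[a,b]})_{k\in K}\big)\text{ with weight }\omega_a\text{ are proportional.}\tag{7}$$

On $[a,b]$ we have $U_k=R_k^a$. So, provided that $\tilde\varphi_k=\varphi_k$ on $J_k$ for all $k\in K$, applying $\tilde\varphi_k^{-1}$ in (7) shows that $\mu_a$ and $\tilde\mu_a$ are proportional.

Note that Steps 1–3 need only that $a$ be admissible.

*Step 4: gain functions and slopes.* Let $k$ be new. Since $a\ge A$, the support of $U_k(t)$ is $J_k$ for $t\in[a,b]$. By (7), $\varphi_k(J_k)$ and $\tilde\varphi_k(\tilde J_k)$ have the same closure. Both are intervals that contain $1$ and contain no endpoint other than possibly $1$. Hence they are equal, and $J_k=\tilde J_k$. If $J_k=\{0\}$, then $k$ receives no synapse in either network and there is nothing to prove.

Otherwise, $\Psi=\tilde\varphi_k^{-1}\circ\varphi_k$ is continuously differentiable on $J_k$, and the paths $\Psi(U_k)$ and $\tilde U_k$ on $[a,b]$ have equivalent laws. Almost surely, each jump of $\tilde U_k'$ belongs to the finite set $\tilde S$ of slopes onto $k$ in the second network. A jump of $U_k'$ by $\alpha$ at time $t$ produces a jump of $(\Psi(U_k))'$ by $\alpha\Psi'(U_k(t))$.

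Fix a synapse onto $k$, with slope $\alpha$ and delay $d$. Fix also $u\in J_k$ and $t\in(a,b)$. Choose finitely many spikes in $(0,t)$ whose contributions to $U_k(t)$ add up to $u$, and add a spike of the source of the synapse at $t-d$. Every neighborhood of this configuration has positive probability, by Lemma 1(b). It follows that $\alpha\Psi'(u)\in\tilde S$.

Thus $\Psi'$ is continuous and takes finitely many values on the interval $J_k$. Since $\Psi(0)=0$ and $\Psi'(0)=1$, the function $\Psi$ is the identity. This supplies the proviso in Step 3. The paths $U_k$ and $\tilde U_k$ now have equivalent laws on $[a,b]$, so the slopes onto $k$ are the same in both networks.

*Step 5: delays.* Under the hypotheses of Theorem 3 the delays are equal, and the induction step is complete. Suppose instead that both networks start from rest, and that a slope $\alpha$ onto a new neuron $k$ has different delays $d$ and $\tilde d$. By symmetry, let $d<\tilde d$.

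Choose $b^*\in(d,\tilde d)$ and put $\sigma=b-b^*$. Then $\sigma>0$, because $\tilde d<A<b$. The recorded trains have the same law on $(0,T-\sigma]$. Repeat Steps 1–3 from the beginning with horizon $T-\sigma$, translating by $-\sigma$ all grid points from $T$ down to $a$. The translated points are admissible, since $a-\sigma\ge b^*-\Delta>0$.

The readouts are unchanged by the translation, so the neurons are identified exactly as before. Steps 1–3 require the slopes and delays onto $I_b$ and the gain functions of $K$, and these are already known to agree. We conclude that $U_k$ and $\tilde U_k$ have equivalent laws on $[a-\sigma,b^*]$.

With positive probability, $U_k'$ has a jump of size $\alpha$ in this interval, because $b^*>d$. Almost surely $\tilde U_k'$ has none, because the second network starts from rest and $b^*<\tilde d$. This contradiction proves agreement at $a$. $\Box$

**Proof of Theorem 3.** At the last step $a=A$ and $b<2A\le T-D$, so $I_b=I$. Since $T_i-A\ge A$, (4) shows that all kernels among the identified neurons agree. These synapses exhaust the slopes onto each identified neuron. By (A3), the second network has no other synapse onto such a neuron, and so by (A4) it has no other neuron. The remaining assertions are contained in Proposition 2. $\Box$

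For Theorem 2 we must also identify the hidden recovery functions. The next lemma, proved in Appendix A, passes from short intervals between spikes to long ones.

**Lemma 3.** *Let two networks satisfy (A1)–(A4) and start from rest. Suppose that they have the same neurons and kernels, and that $\tilde\varphi_k=\varphi_k$ on $J_k$, $\tilde s_k=s_k$ on $[0,T-D]$ and $\tilde r_k=r_k$ on $[0,\Delta]$ for all $k$. Suppose also that, for every $\tau\in(\Delta,T-D)$, the laws of all spikes in $(\tau-\Delta/2,\tau]$ with weight $\omega_\tau$ are proportional. Then $\tilde r_k=r_k$ on $[0,T-D]$ for all $k$.*

**Proof of Theorem 2.** The preceding proof identifies the neurons, kernels and gain functions. All times are now admissible and no new neurons can appear, so Steps 1–3 continue down to time $0$. Any given time may be included in the grid. Hence $\tilde s_k=\kappa_ks_k$ on $[0,T_k]$, and $\mu_\tau$ is proportional to $\tilde\mu_\tau$ for every $\tau\in[0,T]$.

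Fix $k$ and put $b=T_k$. By Step 1, the train of $k$ on $(b-\Delta,b]$ has the same law under the probability $\omega_b\,dP/E\omega_b$ as under its counterpart. For $a\in(b-\Delta,b)$, let $\mathcal F$ be generated by $\mathcal F_a$ and the spikes of the other neurons in $(a,b]$. Since $k\notin I_b$, the weight $\omega_b$ is $\mathcal F$-measurable, so the conditional density (2) of $k$ is unchanged. Proposition 1(b), with $c=a-b+\Delta$ and $a\uparrow b$, gives $r_k=\kappa_k\tilde r_k$ on $(0,\Delta)$.

Next take $\tau=\Delta$. By Step 1, all spikes in $(0,\Delta]$ are functions of $Y_\Delta$, and every $U_i$ vanishes on this interval. Consider the weighted density of the configuration consisting of one spike of $k$ at $w$. Its ratio to the weighted mass of the empty configuration is

$$s_k(w)\,r_k(\Delta-w)\exp\Big\{\int_w^\Delta s_k(t)\,[1-r_k(t-w)]\,dt\Big\}.$$

This ratio is the same in both networks. So is $s_k(t)r_k(v)$ for $t,v\in(0,\Delta)$. Therefore $\int_w^\Delta s_k=\int_w^\Delta\tilde s_k$, and $\kappa_k=1$.

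Finally, for $\tau<T-D$, Step 1 expresses all spikes in $(\tau-\Delta/2,\tau]$ as a common function of $Y_\tau$. Lemma 3 now completes the proof. $\Box$

## 5. Sieve estimation

Suppose that $X_T$ is observed in $n$ independent trials started from rest, and let $P_n$ be the empirical law. Fix $T^*\in[2A,T]$, and let $\mathcal M$ be the class of networks that start from rest and satisfy (A1)–(A4) and $D\le T-T^*$. Write $P_M$ for the law of $X_T$ under $M$.

Put $L(M,\tilde M)=\infty$ if no isomorphism of the wiring diagrams fixes the recorded neurons. Otherwise, let $L(M,\tilde M)$ be the minimum, over such isomorphisms, of the largest uniform distance on $[0,T^*]$ between corresponding functions $h_{ij}$, $s_i$ and $r_i$. Let $B_1,B_2,\dots$ be a countable algebra that generates the events of one trial, and define

$$\delta(P,Q)=\sum_{l\ge1}2^{-l}|P(B_l)-Q(B_l)|.$$

**Definition.** A class $\Theta\subset\mathcal M$ is *compact* if two conditions hold. First, the numbers of neurons and the intensities are bounded over $\Theta$. Second, every sequence in $\Theta$ has a subsequence with a fixed wiring diagram whose functions converge locally uniformly to those of a member of $\Theta$ with that diagram.

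**Example.** Let $\Theta_q$ consist of the networks in $\mathcal M$ with at most $q$ neurons that satisfy the following bounds.

- The functions $s_i,s_i',r_i,\varphi_i,\varphi_i'$, and $h_{ij},h_{ij}'$ on $[d_{ij},\infty)$, are bounded by $q$ and are $q$-Lipschitz.
- We have $s_i\ge1/q$, $r_i(u)\ge\min(u,1)^q/q$ and $\varphi_i'(u)\ge e^{-q|u|}/q$.
- The slopes onto each neuron differ from $0$ and from each other by at least $1/q$.
- The set $\{u:|h_{ij}(u)-y|<\eta\}$ has measure at most $q\eta^{1/q}$ whenever $0<\eta<\min(1,|y|)$.

These classes increase with $q$ and are compact by the Arzelà–Ascoli theorem.

**Proposition 3.** *Let $\Theta$ be compact and $\eta>0$. There is $\varepsilon>0$ such that $M,\tilde M\in\Theta$ and $\delta(P_M,P_{\tilde M})<\varepsilon$ imply $L(M,\tilde M)<\eta$.*

**Proof.** Otherwise there are sequences $M_m\to M$ and $\tilde M_m\to\tilde M$ in $\Theta$, each with a fixed diagram, such that $\delta(P_{M_m},P_{\tilde M_m})\to0$ and $L(M_m,\tilde M_m)\ge\eta$. The densities of the complete spike configurations converge pointwise. By Scheffé's lemma, the recorded laws converge in total variation, so $P_M=P_{\tilde M}$. Theorem 2 gives $L(M,\tilde M)=0$. Hence $L(M_m,\tilde M_m)\to0$, a contradiction. $\Box$

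Let $\Theta_1\subset\Theta_2\subset\cdots$ be compact classes. Take the smallest $q$ for which some $M\in\Theta_q$ satisfies $\delta(P_n,P_M)\le n^{-1/3}$, and let $\hat M_n$ be such a network. Choose $\hat M_n$ arbitrarily if there is none. This is a minimum distance estimator [Wolfowitz (1957)], and selecting the first class that fits is a familiar device [cf. Dembo and Peres (1994)].

**Theorem 4.** *If the true network $M$ lies in $\bigcup_q\Theta_q$, then $L(\hat M_n,M)\to0$ almost surely. In particular, the number of hidden neurons and the wiring diagram are almost surely correct for all large $n$.*

**Proof.** We have $E\delta(P_n,P_M)\le n^{-1/2}$, and changing one trial changes $\delta(P_n,P_M)$ by at most $1/n$. By the bounded differences inequality and the Borel–Cantelli lemma, almost surely $\delta(P_n,P_M)\le n^{-1/3}$ for all large $n$. If $M\in\Theta_q$, then for such $n$ we have $\hat M_n\in\Theta_q$ and $\delta(P_{\hat M_n},P_M)\le2n^{-1/3}$. Now apply Proposition 3. $\Box$

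Chan and Loh (2007) assumed an absolute refractory period, on which $r$ vanishes. The wiring diagram remains identifiable if that period is short.

**Corollary 1.** *Let $\Theta$ be compact and $\eta>0$. There is $\theta>0$ with the following property. Suppose that the recovery functions of $M,\tilde M\in\Theta$ are lowered in any way on $[0,\theta]$, for example to zero, and that the resulting networks have the same recorded law. Then their wiring diagrams are isomorphic and $L(M,\tilde M)<\eta$.*

**Proof.** Let $p$ and $\Lambda$ bound the number of neurons and the intensities. Construct a network and its modification by thinning the same Poisson processes of rate $\Lambda$. They coincide unless two candidate points of one neuron lie within $\theta$ of each other, which has probability at most $p\Lambda^2T\theta$. Hence $\delta(P_M,P_{\tilde M})\le2p\Lambda^2T\theta$, and Proposition 3 applies when $\theta$ is small. $\Box$

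In finite-dimensional families, the hidden parameters can generically be estimated at the usual rate.

**Corollary 2.** *Let $M_\vartheta\in\mathcal M$ be indexed by a compact set $\Xi\subset\mathbb R^m$, with $L(M_\vartheta,M_{\vartheta'})>0$ whenever $\vartheta\ne\vartheta'$. Suppose that each $g_l(\vartheta)=P_{M_\vartheta}(B_l)$ is continuous on $\Xi$ and continuously differentiable in its interior. Let $\hat\vartheta_n$ be a measurable minimizer of $\delta(P_n,P_{M_\vartheta})$. Then $E_\vartheta|\hat\vartheta_n-\vartheta|=O(n^{-1/2})$ for every $\vartheta$ in an open dense subset of the interior of $\Xi$.*

**Proof.** By Theorem 2, the map $(g_l)_{l\ge1}$ is injective. The set where the gradients $\nabla g_l$ span $\mathbb R^m$ is open. Suppose that it misses a nonempty open set. In that set, choose a point where the span has maximal dimension $m_0<m$, and choose $m_0$ of the $g_l$ with independent gradients there. Near this point, their level set is a manifold of dimension $m-m_0$ on which every $g_l$ is constant. This contradicts injectivity, so the first set is dense.

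For $\vartheta$ in that set, there is $c>0$ such that $\delta(P_{M_{\vartheta'}},P_{M_\vartheta})\ge c|\vartheta'-\vartheta|$ for $\vartheta'$ near $\vartheta$. By compactness and injectivity, this holds on all of $\Xi$ with a smaller $c$. Hence $c|\hat\vartheta_n-\vartheta|\le2\delta(P_n,P_{M_\vartheta})$, and the right side has mean at most $2n^{-1/2}$. $\Box$

## Appendix A

**Proof of Lemma 3.** Let $u\ge\Delta$ be the largest number in $[0,T-D]$ such that $r_k=\tilde r_k$ on $[0,u]$ for all $k$, and suppose that $u<T-D$. Take $\tau=u+\varepsilon<T-D$ with $0<\varepsilon<\Delta/2$. The interval $V=(\tau-\Delta/2,\tau]$ is disjoint from $(0,\varepsilon)$. Put

$$\rho_k=r_k-\tilde r_k,\qquad\Phi_k(x)=\int_u^x\rho_k(v)\,dv,\qquad F(\varepsilon)=\max_k\sup_{u\le x\le u+\varepsilon}|\Phi_k(x)|.$$

Let $m_0$ be the probability, with weight $\omega_\tau$, that every neuron fires in $V$. Let $m_k$ be the weighted probability that $k$ is the only neuron not firing in $V$. We claim that

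$$m_0-\tilde m_0=O(\varepsilon F(\varepsilon)),\qquad m_k-\tilde m_k=\gamma_k\Phi_k(\tau)+O(\varepsilon F(\varepsilon)),\tag{8}$$

where $\tilde m_0$ and the $\gamma_k$ are bounded below by a positive constant. All constants are independent of $\varepsilon$.

Granting (8), the constant of proportionality of the two weighted laws is $1+O(\varepsilon F(\varepsilon))$. Hence $|\Phi_k(u+\varepsilon)|\le C\varepsilon F(\varepsilon)$. Since $F$ is nondecreasing, this gives $F(\varepsilon)\le C\varepsilon F(\varepsilon)$. Thus $F(\varepsilon)=0$ for small $\varepsilon$, contrary to the choice of $u$.

To prove (8), write the weighted density of all spikes in $(0,\tau]$ as $\prod_kf_k$, where

$$f_k=e^{-S_k}\prod_{w\in N_k\cap(0,\tau]}G_k(w)\,r_k(w^+-w),\qquad S_k=\int_0^\tau G_k(t)\,r_k(t-w_k(t))\,dt.$$

Here $w^+$ is the next spike of $k$, or $\tau$ if there is none. The $G_k$ are the same functions of the configuration in both networks.

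Expand $\prod_kf_k-\prod_k\tilde f_k$ by replacing one factor at a time. The term containing $f_k-\tilde f_k$ vanishes unless $k$ has a spike $w$ with $v:=w^+>w+u$. Such a spike is unique, and $w<\varepsilon$ and $v>u$. The term then equals

$$\rho_k(v-w)\,e^{-S_k}Q+\tilde r_k(v-w)\,(e^{-S_k}-e^{-\tilde S_k})\,Q,\tag{9}$$

where $Q\ge0$ collects the remaining factors.

Consider configurations with $n\ge1$ spikes. By (A1) and (A3), $G_k$ is Lipschitz in $t$ with constant $O(n)$. Both $Q$ and $e^{-S_k}Q$ are bounded by $C^n$. They are also $C^n$-Lipschitz in $w$, as $w$ moves between the adjacent spikes of $k$. These configurations have total volume $(|I|\tau)^n/n!$, so factors $C^n$ can be summed.

Integration by parts gives

$$S_k-\tilde S_k=\int_{w+u}^vG_k(t)\,\rho_k(t-w)\,dt=O(nF(\varepsilon)).$$

Since $w\in(0,\varepsilon)$, the second part of (9) contributes $O(\varepsilon F(\varepsilon))$ to each difference in (8).

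For the first part, fix all spikes except $w$. Let $w_0$ be the preceding spike of $k$, or $0$ if there is none, and write $\psi(w)=e^{-S_k}Q$. The events in (8) do not depend on $w$. Another integration by parts gives

$$\int_{w_0}^{v-u}\rho_k(v-w)\,\psi(w)\,dw=\Phi_k(v-w_0)\,\psi(w_0+)+O(C^n\varepsilon F(\varepsilon)).\tag{10}$$

If $w_0$ is a spike, it lies in $(0,\varepsilon)$. If $v$ is a spike, it lies in $(u,u+\varepsilon)$. In either case, integrating over that spike makes the total contribution of (10) of order $\varepsilon F(\varepsilon)$.

In the remaining case $w_0=0$ and $v=\tau$, so $w$ is the only spike of $k$. Among the events in (8), this is possible only on the one defining $m_k$. There it contributes $\gamma_k\Phi_k(\tau)$, where $\gamma_k$ is the integral of $\psi(0+)$ over the configurations in which all other neurons fire in $V$.

Restrict this integral to configurations in which each other neuron fires exactly once, at a time in $(\tau-\Delta/2,\tau-\Delta/4)$. Every factor is then bounded below uniformly in $\varepsilon$, and hence so is $\gamma_k$. The same restriction, applied to all neurons, bounds $\tilde m_0$ below. This proves (8). $\Box$
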